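\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}
\title{Minimal Dimension of Continuous Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a contraction of $N$ points in $\R^d$, the leapfrog lemma realizes it by a continuous motion in $\R^{2d}$ during which no distance increases. Cheng, Tan and Zheng asked for the smallest $N$ for which dimension $2d$ can be necessary, the known examples having $(d+1)^2$ points. We prove that the answer is $2d+2$ for every $d\geq 3$. For $d=2$ we show only that it is $5$ or $6$. For all $d$ and $N$, we determine to within one the least dimension in which every contraction of $N$ points in $\R^d$ can be made continuous, and we determine it exactly unless $(4d+5)/3<N<(3d+5)/2$. We also prove that for contractions on the sphere $\Sp^d$, $d\geq 2$, the optimal dimension is $2d+1$.
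\end{abstract}

\section{Introduction}

\subsection{Main results and motivations}

Let $\mathbf p=(p_1,\dots,p_N)$ and $\mathbf q=(q_1,\dots,q_N)$ be two configurations in $\R^d$. We call $\mathbf q$ a \emph{contraction} of $\mathbf p$ if $|q_i-q_j|\leq |p_i-p_j|$ for all $i$ and $j$. A \emph{continuous contraction} from $\mathbf p$ to $\mathbf q$ in $\R^m$ is a continuous family $\mathbf x(t)$, $0\leq t\leq 1$, of configurations in $\R^m$, such that $\mathbf x(0)$ is congruent to $\mathbf p$, $\mathbf x(1)$ is congruent to $\mathbf q$, and every $|x_i(t)-x_j(t)|$ is non-increasing.%
\footnote{For $m>d$ one may equally require $\mathbf x(0)=\mathbf p$ and $\mathbf x(1)=\mathbf q$, as in \cite{CTZ}. Both configurations then lie in a hyperplane, so the congruences can be chosen orientation preserving and carried out by rigid motions.}
Such a motion need not exist in $\R^d$. By the \emph{leapfrog lemma} of Alexander \cite{Al} (see also \cite{BC2}), one always exists in $\R^{2d}$, namely
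\begin{equation}
\label{eq_leapfrog}
x_i(t)=(\sqrt{1-t}\,p_i,\ \sqrt{t}\,q_i).
\end{equation}

Belk and Connelly \cite{BeC}, and independently Cheng, Tan and Zheng \cite{CTZ}, showed by an example with $(d+1)^2$ points that $2d$ cannot be lowered. The following question is posed in the concluding remarks of \cite{CTZ}, in the equivalent language of expansions.

\begin{question}
\label{question_main}
For each $d\geq 2$, what is the smallest number $\nu(d)$ of points in a contraction in $\R^d$ that admits no continuous contraction in $\R^{2d-1}$?
\end{question}

Our first result answers it in every dimension except two.

\begin{theorem}
\emph{(Main Theorem 1)}
\label{thm_nu}
For every $d\geq 3$ we have $\nu(d)=2d+2$. Also $5\leq \nu(2)\leq 6$.
\end{theorem}

The theorem has two halves. The upper bound comes from a configuration of two concentric regular simplices. The lower bound says that $2d+1$ points can always be moved in $\R^{2d-1}$, although under (\ref{eq_leapfrog}) they generally form a non-degenerate simplex in $\R^{2d}$. Both halves extend to other numbers of points.

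\begin{definition}
For $d\geq 1$ and $N\geq 2$, let $\delta(d,N)$ be the least $m$ such that every contraction of $N$ points in $\R^d$ admits a continuous contraction in $\R^m$.
\end{definition}

\begin{theorem}
\emph{(Main Theorem 2)}
\label{thm_delta}
Let $d\geq 2$. If $N\geq 2d+2$, then $\delta(d,N)=2d$. If $N\leq 2d+1$, then $\delta(d,N)$ is $N-2$ or $N-1$, and
\[
\delta(d,N)=
\begin{cases}
N-1 & \text{if } 3N\leq 4d+5,\\
N-2 & \text{if } 2N\geq 3d+5.
\end{cases}
\]
\end{theorem}

The interest of $\delta(d,N)$ comes from the Kneser--Poulsen conjecture \cite{Kn,Po}, which asserts that contracting the centers of finitely many balls does not increase the volume of their union. Bezdek and Connelly \cite{BC2} proved it for contractions in $\R^d$ that are realized by a piecewise analytic continuous contraction in $\R^{d+2}$, and hence for $N\leq d+3$. By Theorem \ref{thm_delta}, a motion in $\R^{d+2}$ can fail to exist for $N=d+5$ whenever $d\geq 3$, and already for $N=d+4$ whenever $d\geq 7$. In $\R^3$, seven points can always be moved in $\R^5$, and eight points sometimes cannot.

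The same definitions apply on the unit sphere $\Sp^d\subset\R^{d+1}$, where (\ref{eq_leapfrog}) is a continuous contraction in $\Sp^{2d+1}$. This is one dimension more than in the Euclidean case, and we show that it is needed.

\begin{theorem}
\emph{(Main Theorem 3)}
\label{thm_sphere}
For every $d\geq 2$ there is a contraction in $\Sp^d$, with $2d+4$ points for even $d$ and $2d+5$ points for odd $d$, that admits no continuous contraction in $\Sp^{2d}$. Moreover, up to reparametrization and a congruence at each time, (\ref{eq_leapfrog}) is the only continuous contraction realizing it in a sphere of any dimension.
\end{theorem}

In particular, the planar proof of Bezdek and Connelly starts from a motion in two extra dimensions, and on $\Sp^2$ such a motion may not exist even for eight points.

\subsection{Strategy overview}

We encode a configuration by a positive semi-definite quadratic form, whose kernel is the space of affine dependences of the points. A motion of $N$ points in $\R^{N-2}$ is then a path of singular forms. To find one, we split the changes of the distances into two groups, and let each group advance at its own rate. The realizable states form a convex subset of a square. If one affine dependence of $\mathbf p$ and one of $\mathbf q$ satisfy suitable sign conditions, then a monotone arc of the boundary of this set consists of singular forms (Lemma \ref{lem_square}). A signature count provides the splitting.

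For the example, we attach a far point to each facet of a rigid regular simplex. During any motion each far point swings from one side of its facet to the other. As the mutual distances of the far points have little room to change, they must swing almost together, and halfway they occupy $d$ new dimensions (Proposition \ref{prop_two_simplices}).

\subsection{Historical works}

Csik\'os \cite{Cs} proved the Kneser--Poulsen inequality for continuous contractions in the original dimension. Bezdek and Connelly \cite{BC2} combined his formula with the leapfrog lemma to settle the planar case. They also gave a planar example that needs four dimensions, which was generalized in \cite{BeC,CTZ} to a simplex with a flap of $d$ vertices on each facet.

Our main example descends from theirs. We replace each flap by a single point, at the price of losing the exact rigidity relations between the flaps. The last step of our proof, which counts pairwise obtuse vectors, is taken from \cite{CTZ}. Testing a configuration against an affine dependence of another is a case of Connelly's stress energy method \cite{Co}, which was applied to degenerate simplices in \cite{BC1}.

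Recently Wu and Peng \cite{WP} proved the Kneser--Poulsen conjecture for $d+4$ balls, and Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} for $d+5$ balls, both by using motions in $\R^{d+4}$. Wu and Peng also refer to an earlier five-dimensional argument of theirs for seven balls in $\R^3$. We have not seen that argument, and it may overlap with the case $(d,N)=(3,7)$ of Proposition \ref{prop_upper}. The present paper concerns the motions themselves, and claims no new case of the volume conjecture.

\section{Continuous contractions in Euclidean space}

\subsection{Basic terminology}

Let $V=\{\mu\in\R^N:\sum\mu_i=0\}$, a space of dimension $N-1$. For a configuration $\mathbf x$, define a quadratic form on $V$ by
\begin{equation}
\label{eq_form}
E_{\mathbf x}(\mu):=\Bigl|\sum_i\mu_ix_i\Bigr|^2=-\sum_{i<j}\mu_i\mu_j|x_i-x_j|^2 .
\end{equation}
Its kernel is the space of affine dependences of $\mathbf x$, and its rank is the dimension of the affine span of $\mathbf x$. If $e_1,\dots,e_N$ is the standard basis, then $E_{\mathbf x}(e_i-e_j)=|x_i-x_j|^2$. We call a path $E_t$ of quadratic forms on $V$ \emph{monotone} if every $E_t(e_i-e_j)$ is non-increasing.

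\begin{lemma}
\label{lem_lift}
There is a continuous contraction from $\mathbf p$ to $\mathbf q$ in $\R^m$ if and only if $E_{\mathbf p}$ is joined to $E_{\mathbf q}$ by a continuous monotone path of positive semi-definite forms of rank at most $m$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. For the converse, let $X$ be the space of configurations in $\R^m$ with $x_N=0$. In the basis $e_i-e_N$ of $V$, the matrix of $E_{\mathbf x}$ is the Gram matrix of $x_1,\dots,x_{N-1}$. So $\mathbf x\mapsto E_{\mathbf x}$ is a continuous proper map of $X$ onto the set of positive semi-definite forms of rank at most $m$, and its fibers are the orbits of $O(m)$. Hence this set is homeomorphic to $X/O(m)$. When a compact Lie group acts continuously on a metric space, every path in the orbit space lifts to a path in the space \cite[Theorem II.6.2]{Br}. A lift of the given path is the required motion.
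\end{proof}

Applying the lemma to $(1-t)E_{\mathbf p}+tE_{\mathbf q}$, which is the path of (\ref{eq_leapfrog}), we recover the known bound
\begin{equation}
\label{eq_trivial}
\delta(d,N)\leq\min(2d,\,N-1).
\end{equation}
Note also that $\delta(d,N)$ is non-decreasing in $N$, since a point may be repeated.

\subsection{Motions through degenerate simplices}

Fix a contraction $\mathbf q$ of $\mathbf p$, and let
\[
\gamma_{ij}:=|p_i-p_j|^2-|q_i-q_j|^2\geq 0 .
\]
By (\ref{eq_form}), $E_{\mathbf q}(\mu)-E_{\mathbf p}(\mu)=\sum_{i<j}\gamma_{ij}\mu_i\mu_j$. A \emph{splitting} is an ordered pair of forms on $V$,
\[
g'(\mu)=\sum_{i<j}\gamma'_{ij}\mu_i\mu_j,\qquad
g''(\mu)=\sum_{i<j}\gamma''_{ij}\mu_i\mu_j,
\]
with $\gamma'_{ij},\gamma''_{ij}\geq 0$ and $\gamma'_{ij}+\gamma''_{ij}=\gamma_{ij}$.

\begin{lemma}
\label{lem_square}
Let $(g',g'')$ be a splitting. Assume that $\mathbf p$ has a non-zero affine dependence $\alpha$ with $g'(\alpha)\leq 0$, and that $\mathbf q$ has a non-zero affine dependence $\beta$ with $g''(\beta)\geq 0$. Then there is a continuous contraction from $\mathbf p$ to $\mathbf q$ in $\R^{N-2}$.
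\end{lemma}

\begin{proof}
For $(s,t)\in[0,1]^2$ let $E_{s,t}=E_{\mathbf p}+sg'+tg''$. The value
\[
E_{s,t}(e_i-e_j)=|p_i-p_j|^2-s\gamma'_{ij}-t\gamma''_{ij}
\]
is non-increasing in both $s$ and $t$. Since $E_{1,1}=E_{\mathbf q}$, the assumptions give
\begin{equation}
\label{eq_sides}
E_{s,0}(\alpha)=s\,g'(\alpha)\leq 0,\qquad
E_{1,t}(\beta)=-(1-t)\,g''(\beta)\leq 0 .
\end{equation}
So no form on the bottom side or on the right side of the square is positive definite.

Let $K$ be the set of $(s,t)\in[0,1]^2$ for which $E_{s,t}$ is positive semi-definite. It is compact and convex, and contains the diagonal. Define
\[
\varphi(s):=\min\{t:(s,t)\in K\},\qquad 0\leq s\leq 1 .
\]
This function is convex and lower semi-continuous on $[0,1]$, hence continuous. As $\varphi\geq 0=\varphi(0)$, it is non-decreasing. Consider the path that follows the graph of $\varphi$ from $(0,0)$ to $(1,\varphi(1))$, and then the right side of the square up to $(1,1)$. It lies in $K$, and both coordinates are non-decreasing along it.

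We claim that all forms on this path are singular. On the right side this follows from (\ref{eq_sides}). If $E_{s,\varphi(s)}$ were positive definite, then $\varphi(s)>0$ by (\ref{eq_sides}), and $E_{s,t}$ would remain positive definite for some $t$ with $0\leq t<\varphi(s)$. This contradicts the definition of $\varphi$. So the rank is at most $N-2$ throughout, and Lemma \ref{lem_lift} applies.
\end{proof}

\begin{proposition}
\label{prop_upper}
If $2N\geq 3d+5$, then $\delta(d,N)\leq N-2$.
\end{proposition}

\begin{proof}
Let $k=N-d-1$. The assumption gives $k\geq 2$ and $N\leq 3k-2$. The spaces $P$ and $Q$ of affine dependences of $\mathbf p$ and $\mathbf q$ both have dimension at least $k$. Let $Z=\{1,\dots,k-1\}$, and write
\[
\sum_{i<j}\gamma_{ij}\mu_i\mu_j=g_1(\mu)+g_2(\mu),
\]
where $g_1$ collects the pairs that meet $Z$, and $g_2$ collects the other pairs.

As $|Z|<k$, there are non-zero $\alpha_0\in P$ and $\beta_0\in Q$ whose coordinates in $Z$ all vanish. Then $g_1(\alpha_0)=g_1(\beta_0)=0$.

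The form $g_2$ involves only $N-k+1\leq 2k-1$ coordinates, so its rank on $V$ is less than $2k$. Hence it cannot be both positive definite on $P$ and negative definite on $Q$. If $g_2(\alpha)\leq 0$ for some non-zero $\alpha\in P$, apply Lemma \ref{lem_square} to the splitting $(g_2,g_1)$ with $\alpha$ and $\beta_0$. Otherwise $g_2(\beta)\geq 0$ for some non-zero $\beta\in Q$, and we apply it to $(g_1,g_2)$ with $\alpha_0$ and $\beta$.
\end{proof}

\subsection{A contraction of two concentric simplices}

Let $d\geq 2$, and let $u_0,\dots,u_d\in\R^d$ be the vertices of a regular simplex centered at the origin, with
\[
|u_i|=1,\qquad u_i\cdot u_j=-\frac1d\quad(i\neq j).
\]
Its edge length is $\ell=\sqrt{2+2/d}$. Set $R=12d$. We define two configurations of $2d+2$ points, labeled $y_0,\dots,y_d,z_0,\dots,z_d$, by
\begin{equation}
\label{eq_example}
\begin{aligned}
\mathbf p:&\quad y_i=-u_i, &\quad z_i&=(R+1/d)\,u_i,\\
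\mathbf q:&\quad y_i=u_i,  &\quad z_i&=(R-1/d)\,u_i .
\end{aligned}
\end{equation}
For $i\neq j$ the distances are as follows.
\[
\begin{array}{c|c|c}
 & \mathbf p & \mathbf q\\ \hline
|y_i-y_j| & \ell & \ell\\
|y_i-z_j|^2 & R^2+1-1/d^2 & R^2+1-1/d^2\\
|y_j-z_j| & R+1+1/d & R-1-1/d\\
|z_i-z_j| & (R+1/d)\,\ell & (R-1/d)\,\ell
\end{array}
\]
Thus $\mathbf q$ is a contraction of $\mathbf p$.

\begin{proposition}
\label{prop_two_simplices}
If there is a continuous contraction in $\R^m$ between the configurations (\ref{eq_example}), then $m\geq 2d$.
\end{proposition}

\begin{proof}
The distances in the first two rows of the table stay constant during the motion. So $y_0,\dots,y_d$ always form a regular simplex of circumradius $1$. By a continuous translation we keep its center at the origin. Then $|y_i|=1$ and $y_i\cdot y_j=-1/d$ for $i\ne j$. Let $L$ be the linear span of the $y_i$, a $d$-dimensional subspace that depends on time.

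The point $z_j$ is equidistant from all $y_i$ with $i\neq j$, so it is orthogonal to their differences. These differences span the orthogonal complement of $y_j$ in $L$. Hence we can write
\[
v_j:=z_j+\frac1d\,y_j=a_jy_j+w_j,\qquad a_j\in\R,\quad w_j\perp L .
\]
For $i\neq j$,
\[
|z_j-y_i|^2=\Bigl(a_j-\frac1d\Bigr)^2+\frac2d\Bigl(a_j-\frac1d\Bigr)+1+|w_j|^2
=|v_j|^2+1-\frac1{d^2},
\]
and therefore $|v_j|=R$ at all times. The coefficient $a_j=z_j\cdot y_j+1/d$ is continuous in time, and equals $-R$ at the start and $R$ at the end. So there is a time at which
\begin{equation}
\label{eq_halfway}
a_0+\dots+a_d=0 .
\end{equation}
We fix this time for the rest of the proof.

By the last row of the table, for $i\neq j$,
\[
|v_i-v_j|\geq|z_i-z_j|-\frac{\ell}{d}\geq\Bigl(R-\frac2d\Bigr)\ell .
\]
It follows that
\begin{equation}
\label{eq_obtuse}
\begin{split}
v_i\cdot v_j&=R^2-\frac12|v_i-v_j|^2
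\leq R^2-\Bigl(1+\frac1d\Bigr)\Bigl(R^2-\frac{4R}{d}\Bigr)\\
&=-144d+48\Bigl(1+\frac1d\Bigr)\leq 72-144d,
\end{split}
\end{equation}
where the last step uses $d\geq 2$. Summing over all pairs,
\[
\Bigl|\sum_j v_j\Bigr|^2\leq(d+1)\,144d^2+(d+1)\,d\,(72-144d)=72\,d(d+1).
\]
The projection of $\sum v_j$ onto $L$ is $\sum a_jy_j$, and by (\ref{eq_halfway}) its squared length is $(1+1/d)\sum a_j^2$. Hence $\sum a_j^2\leq 72d^2$, and so $a_ia_j\leq 36d^2$ for $i\neq j$. Together with (\ref{eq_obtuse}), this gives
\[
w_i\cdot w_j=v_i\cdot v_j+\frac{a_ia_j}{d}\leq 72-108d<0\qquad(i\neq j).
\]

It remains to note that $w_1,\dots,w_d$ are linearly independent. Given a relation $\sum_{j\geq 1}c_jw_j=0$, let
\[
w=\sum_{c_j>0}c_jw_j=\sum_{c_j<0}|c_j|\,w_j .
\]
The inner product of the two sums is at most $0$, so $w=0$. Taking the inner product with $w_0$ then shows that both sums are empty. Thus the orthogonal complement of $L$ in $\R^m$ has dimension at least $d$, and $m\geq 2d$.
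\end{proof}

\subsection{Proof of Theorem \ref{thm_nu}}

\begin{proof}[Proof of Theorem \ref{thm_nu}]
Proposition \ref{prop_two_simplices} gives $\nu(d)\leq 2d+2$ for all $d\geq 2$, and (\ref{eq_trivial}) gives $\nu(d)\geq 2d+1$. If $d\geq 3$, then $N=2d+1$ satisfies $2N\geq 3d+5$. So $\delta(d,2d+1)\leq 2d-1$ by Proposition \ref{prop_upper}, and hence $\nu(d)=2d+2$.
\end{proof}

\subsection{Contractions that force a non-degenerate simplex}

Proposition \ref{prop_upper} needs some lower bound on $N$, as the next construction shows.

\begin{proposition}
\label{prop_full}
For every $k\geq 1$ we have $\delta(3k-2,\,4k-1)=4k-2$.
\end{proposition}

\begin{proof}
The upper bound is (\ref{eq_trivial}). Let $n=2k-1$. Choose $r_1,\dots,r_n\in\R^{k-1}$ such that any $k-1$ of them are linearly independent, and let $f_1,\dots,f_n$ be an orthonormal basis of $\R^n$. In $\R^{k-1}\times\R^{k-1}\times\R^n$, take the origin together with the $2n$ points
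\[
a_j=(r_j,0,f_j),\qquad b_j=(0,r_j,\mp f_j),
\]
with the upper sign for $\mathbf p$ and the lower sign for $\mathbf q$. The vectors $a_j+b_j$ in $\mathbf p$, and the vectors $a_j-b_j$ in $\mathbf q$, span a space of dimension $k-1$. So each configuration spans at most $n+k-1=3k-2$ dimensions, and may be placed in $\R^{3k-2}$. All inner products agree in $\mathbf p$ and $\mathbf q$, except that each $a_j\cdot b_j$ changes from $-1$ to $1$. Hence $\mathbf q$ is a contraction of $\mathbf p$.

Consider a continuous contraction, translated so that the first point stays at the origin. The only inner products that vary are $s_j=a_j\cdot b_j\in[-1,1]$. Every $a_i+b_i$ is orthogonal to every $a_j-b_j$, and
\[
\Bigl|\sum_jc_j(a_j\pm b_j)\Bigr|^2=2\Bigl|\sum_jc_jr_j\Bigr|^2+2\sum_j(1\pm s_j)\,c_j^2 .
\]
By the choice of the $r_j$, this form in $c$ is positive definite whenever at most $k-1$ of the $s_j$ equal $\mp1$.

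Let $T_+$ (resp.\ $T_-$) be the set of times at which at least $k$ of the $s_j$ equal $1$ (resp.\ $-1$). Both sets are closed and non-empty, and they are disjoint because $n<2k$. As $[0,1]$ is connected, some time lies in neither. At that time the $2n$ vectors $a_j\pm b_j$ are linearly independent, so the ambient dimension is at least $4k-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_delta}}

To carry the examples to higher dimensions, we add one far point at a time.

\begin{lemma}
\label{lem_cone}
For $d\geq 1$ and $N\geq 2$ we have $\delta(d+1,N+1)\geq\delta(d,N)+1$.
\end{lemma}

\begin{proof}
Let $m=\delta(d+1,N+1)$, and let $\mathbf q$ be a contraction of $\mathbf p$ in $\R^d$, translated so that $p_1=q_1=0$. Let $D$ be the diameter of $\mathbf p$. For $h>0$, add the point $p_0=q_0=(0,\dots,0,h)\in\R^{d+1}$. The enlarged pair is again a contraction, so it is realized by a continuous contraction $\mathbf x^h$ in $\R^m$. We may assume $x^h_1=0$ throughout. Then $|x^h_0|=h$, and for $i\geq 1$ both $|x^h_i|^2$ and $|x^h_0-x^h_i|^2-h^2$ lie in $[0,D^2]$. Hence $|2x^h_0\cdot x^h_i|\leq D^2$. In other words, $x^h_1,\dots,x^h_N$ always lie within $D^2/(2h)$ of a hyperplane through the origin.

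Use as a parameter the total decrease
\[
\tau=\sum_{1\leq i<j\leq N}\bigl(|p_i-p_j|^2-|x^h_i-x^h_j|^2\bigr),
\]
which runs over a compact interval independent of $h$. Since every summand is monotone in time, each $|x^h_i-x^h_j|^2$ with $i,j\geq 1$ is a well defined, non-increasing, $1$-Lipschitz function of $\tau$. By the Arzel\`a--Ascoli theorem, these functions converge uniformly along a sequence $h\to\infty$. The limit is a continuous monotone path of forms from $E_{\mathbf p}$ to $E_{\mathbf q}$.

For each fixed $\tau$, a further subsequence of the bounded configurations $(x^h_1,\dots,x^h_N)$ converges to a configuration in a hyperplane of $\R^m$. So every form on the limit path is positive semi-definite of rank at most $m-1$. By Lemma \ref{lem_lift}, $\delta(d,N)\leq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_delta}]
All upper bounds follow from (\ref{eq_trivial}) and Proposition \ref{prop_upper}. For $N\geq 2d+2$, the lower bound follows from Proposition \ref{prop_two_simplices}. For $N\leq d+1$, taking $\mathbf p=\mathbf q$ affinely independent gives $\delta(d,N)\geq N-1$.

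Next assume $N\geq d+2$ and $3N\leq 4d+5$. Then $k=N-d-1$ satisfies $k\geq 1$ and $3k-2\leq d$. Applying Lemma \ref{lem_cone} to Proposition \ref{prop_full} a total of $d-3k+2$ times, we get
\[
\delta(d,N)\geq(4k-2)+(d-3k+2)=N-1 .
\]
This covers $N=d+2$, and therefore also gives $\delta(d,d+3)\geq d+1$.

Finally assume $d+4\leq N\leq 2d+1$, and let $k=N-d-2$, so that $2\leq k\leq d$. By Proposition \ref{prop_two_simplices} we have $\delta(k,2k+2)\geq 2k$. Applying Lemma \ref{lem_cone} a total of $d-k$ times gives $\delta(d,N)\geq d+k=N-2$.
\end{proof}

\subsection{Related questions}

Our methods do not decide between the two values in the following range.

\begin{question}
For $(4d+5)/3<N<(3d+5)/2$, is $\delta(d,N)$ equal to $N-2$ or to $N-1$?
\end{question}

Its first instance is the one remaining case of Question \ref{question_main}: does every contraction of five points in the plane admit a continuous contraction in $\R^3$? Here the form $g_2$ in the proof of Proposition \ref{prop_upper} has four variables, and the signature count fails by one.

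\section{Continuous contractions on the sphere}

\subsection{Contractions from bipartite graphs}

Let $n=d+1\geq 3$. We define a bipartite graph $H$ on $n+1$ vertices. If $n$ is odd, $H$ is a cycle of length $n+1$. If $n$ is even, $H$ is a cycle of length $n$ together with one more vertex, joined to two vertices at distance two on the cycle. In the second case the edges of $H$ are covered by two cycles that share an edge.

Color the vertices by signs $\varepsilon_v=\pm1$ so that adjacent vertices have opposite signs. Let $f_v$ be the standard basis of $\R^{n+1}$, indexed by the vertices, and let
\[
L=\Bigl\{x\in\R^{n+1}:\sum_v\varepsilon_vx_v=0\Bigr\}.
\]
We identify $\Sp^d$ with the unit sphere of $L$. For each vertex $v$, let $a_v$ be the unit vector along the orthogonal projection of $f_v$ onto $L$. So for $x\in L$, the product $a_v\cdot x$ is a positive constant times $x_v$. For each edge $e=uv$, let $b_e=(f_u+f_v)/\sqrt2\in L$.

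The $a_v$ span $L$. So do the $b_e$, since the edges of a spanning tree give $n$ independent vectors. Also $a_v\cdot b_e>0$ if $v\in e$, and $a_v\cdot b_e=0$ otherwise. Therefore
\begin{equation}
\label{eq_sphere_example}
\mathbf q=\bigl((a_v)_v,\ (b_e)_e\bigr)
\quad\text{is a contraction of}\quad
\mathbf p=\bigl((a_v)_v,\ (-b_e)_e\bigr).
\end{equation}
The number of points is $2n+2=2d+4$ for even $d$, and $2n+3=2d+5$ for odd $d$.

\subsection{Proof of Theorem \ref{thm_sphere}}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
Consider a continuous contraction in $\Sp^m$ between the configurations (\ref{eq_sphere_example}). Within each of the two families of points, all inner products are constant. So at time $t$ the points are $A_ta_v$ and $B_tb_e$, where $A_t,B_t:L\to\R^{m+1}$ are linear isometries that depend continuously on $t$. Let $T_t=A_t^{T}B_t:L\to L$. Then $T_0=-I$ and $T_1=I$.

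If $v\notin e$, the inner product $a_v\cdot T_tb_e$ is monotone in $t$ and vanishes at both ends, so it vanishes identically. Thus $T_tb_e$ is a vector of $L$ supported on the two vertices of $e$, which forces
\[
T_tb_e=\tau_e(t)\,b_e
\]
for a scalar $\tau_e(t)$. Up to a factor, the only linear relation among the vectors $b_e$ along a cycle of $H$ is that their alternating sum vanishes. Applying $T_t$ to this relation shows that $\tau_e(t)$ is the same for all edges of the cycle. By the choice of $H$, it is then the same for all edges of $H$. Hence $T_t=\tau(t)I$, where $\tau$ is continuous and non-decreasing from $-1$ to $1$.

Consequently, the Gram matrix of the points at time $t$ is that of (\ref{eq_leapfrog}) at time $(1+\tau(t))/2$. This proves the uniqueness statement. At a time when $\tau(t)=0$, the $n$-dimensional subspaces $A_tL$ and $B_tL$ are orthogonal. So $m+1\geq 2n$, that is, $m\geq 2d+1$.
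\end{proof}

\begin{remark}
Cheng, Tan and Zheng \cite{CTZ} also asked for a Euclidean contraction whose only continuous realization is essentially (\ref{eq_leapfrog}). Adding the origin to (\ref{eq_sphere_example}) gives one in $\R^n$ for every $n\geq 3$, because all distances to the origin must then stay equal to $1$.
\end{remark}

\end{document}
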